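# A short proof of Badea's theorem on the stable rank of smooth subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badea proved that a dense, inverse-closed Fréchet $*$-subalgebra of a $C^*$-algebra, closed under smooth functional calculus, has the same Bass stable rank as the $C^*$-algebra. We give a proof in two short steps, using only continuous functional calculus and the openness of the set of invertible elements. The subalgebra needs no topology of its own. No earlier result on stable ranks is used: the Herman–Vaserstein theorem, an input to Badea's proof, comes out as a special case.

## 1. Introduction

### Definitions

Let $R$ be a unital ring, and regard the elements of $R^n$ as columns. A column $a$ is *unimodular* if $sa=1$ for some row $s$ over $R$. Equivalently, $sa$ is invertible in $R$ for some row $s$. Write $\mathrm{Lg}_n(R)$ for the set of unimodular columns in $R^n$.

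The *Bass stable rank* $\mathrm{Bsr}(R)$ is the least $n\ge 1$ for which the following holds.

> $(S_n)$ If $a\in R^n$, $b\in R$ and $(a,b)\in \mathrm{Lg}_{n+1}(R)$, then $a+cb\in \mathrm{Lg}_n(R)$ for some $c\in R^n$.

The *topological stable rank* $\mathrm{tsr}(B)$ of a unital Banach algebra $B$ is the least $n\ge1$ for which $\mathrm{Lg}_n(B)$ is dense in $B^n$. Either rank is $\infty$ if there is no such $n$.

Unless stated otherwise, subalgebras contain the unit. A subalgebra $A\subseteq B$ is *inverse-closed* (or *full*) if every element of $A$ that is invertible in $B$ has its inverse in $A$.

### Previous results

Swan [10, p. 206] asked whether a dense inverse-closed subalgebra $A\subseteq B$ has the same stable rank as $B$. His results give $\mathrm{Bsr}(A)\le \mathrm{Bsr}(B)$. Rieffel [8] and Corach–Larotonda [3] proved $\mathrm{Bsr}\le\mathrm{tsr}$ for Banach algebras. Herman and Vaserstein [4] proved $\mathrm{Bsr}=\mathrm{tsr}$ for $C^*$-algebras. Badea then answered Swan's question for smooth subalgebras.

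**Theorem A** (Badea [2, Theorem 1.1]). *Let $A$ be a dense inverse-closed $*$-subalgebra of a unital $C^*$-algebra $B$. Suppose that $A$ is a Fréchet $Q$-algebra in its own topology and is closed under $C^\infty$ functional calculus of self-adjoint elements. Then $\mathrm{Bsr}(A)=\mathrm{Bsr}(B)$.*

Badea's is the only proof I know of, and Nica's later accounts of Swan's problem [6, 7] refer to it. Besides Swan's inequality, it has three parts.

1. A reduction theorem for tuples over $B$ whose last entry lies in $A$ [2, Theorem 4.5 and Corollary 4.6]. This rests on lifting criteria for generators of modules and on Serre fibrations between spaces of generators [2, Theorems 2.2, 3.3, 3.4, 4.1, 4.2]. The fibrations in turn use the open mapping and Bartle–Graves theorems for Fréchet spaces.
2. The norm estimates of Herman and Vaserstein for a column $(x+cy)(1+Ky)^{-1}$, where $K$ is large compared with $\|c\|$. Achigar's later extension of their theorem to modules [1] uses the same estimates.
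3. An appeal to $\mathrm{Bsr}(B)=\mathrm{tsr}(B)$.

### What is proved here

Let $h\in B$ be positive and let $\varepsilon>0$. Call $y\in B$ an *$\varepsilon$-cutoff* for $h$ if

- $h+y$ is invertible in $B$, and
- $y\,g(h)=0$ for every continuous function $g$ on $[0,\infty)$ that vanishes on $[0,\varepsilon]$.

Say that $A$ *has cutoffs* if it contains an $\varepsilon$-cutoff for every $\varepsilon>0$ and every $h\in A$ that is positive in $B$.

A $*$-subalgebra closed under $C^\infty$ functional calculus has cutoffs. Indeed, take $y=\varphi(h)$, where $\varphi\ge0$ is smooth on $\mathbb R$, $\varphi(0)=1$, and $\varphi=0$ on $[\varepsilon,\infty)$. Then $t+\varphi(t)>0$ and $\varphi(t)g(t)=0$ for all $t\geq 0$. In particular $B$ itself has cutoffs, and Theorem A is a special case of the following.

**Theorem B.** *Let $B$ be a unital $C^*$-algebra, and let $A\subseteq B$ be a dense inverse-closed $*$-subalgebra that has cutoffs. For every $n\ge1$,*

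$$A\text{ satisfies }(S_n)\iff \mathrm{Lg}_n(B)\text{ is dense in }B^n .$$

*Consequently $\mathrm{Bsr}(A)=\mathrm{tsr}(B)=\mathrm{Bsr}(B)$.*

Theorem B drops the Fréchet hypothesis, but the main contribution is its proof. Part 1 above disappears, because we only reduce tuples that lie entirely in $A$. The estimates of part 2 are replaced by the exact identity $(x+cy)q=xq$, for a positive element $q$ with $yq=0$. Swan's inequality and part 3 need no separate proofs, because the same equivalence applies to both $A$ and $B$.

Some ingredients are borrowed. Applying $(S_n)$ to a column $x$ together with a cutoff for $x^*x$ is the idea of Herman and Vaserstein [4], also used by Badea. Making a positive factor invertible by adding a small scalar is a standard device; see for example [9]. Step 2 below is Rieffel's argument for $\mathrm{Bsr}\le\mathrm{tsr}$ [8, Theorem 2.3], which uses a criterion of Warfield, with the approximants chosen in $A$.

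Section 2 contains the whole proof and does not depend on the later sections.

## 2. Proof of Theorem B

Give $B^n$ the norm $\|x\|=\|x^*x\|^{1/2}$, where $x^*$ is the row $(x_1^*,\dots,x_n^*)$. This norm induces the product topology.

**Step 1. If $A$ satisfies $(S_n)$, then $\mathrm{Lg}_n(B)$ is dense.**

Let $x\in A^n$ and $\varepsilon>0$. Put $h=x^*x$, and let $y\in A$ be an $\varepsilon$-cutoff for $h$. The element $x^*x+y$ is invertible in $B$, hence in $A$, so $(x,y)\in\mathrm{Lg}_{n+1}(A)$. By $(S_n)$, the column $w=x+cy$ is unimodular for some $c\in A^n$.

Put $q=g(h)$, where $g:[0,\infty)\to[0,1]$ is continuous, equal to $0$ on $[0,\varepsilon]$, and equal to $1$ on $[2\varepsilon,\infty)$. Then $yq=0$, so

$$xq=wq=\lim_{\delta\downarrow0}\,w(q+\delta).$$

Each $q+\delta$ is invertible, so each $w(q+\delta)$ lies in $\mathrm{Lg}_n(B)$. Thus $xq$ lies in the closure of $\mathrm{Lg}_n(B)$. Moreover,

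$$\|x-xq\|^2=\|h(1-g(h))^2\|\le 2\varepsilon .$$

As $\varepsilon$ is arbitrary, this closure contains $A^n$, and hence all of $B^n$.

**Step 2. If $\mathrm{Lg}_n(B)$ is dense, then $A$ satisfies $(S_n)$.**

Let $(a,b)\in\mathrm{Lg}_{n+1}(A)$, say $sa+zb=1$, with $s$ a row over $A$ and $z\in A$. By taking adjoints, we see that the right-invertible rows of length $n$ over $B$ are dense. Choosing one close to $s$, we obtain a row $t$ and a column $r$ over $B$ such that

$$tr\quad\text{and}\quad ta+zb\quad\text{are invertible.}$$

This is an open condition on $(t,r)$, so we may take $t$ and $r$ over $A$. Both inverses then lie in $A$. Put $c=r(tr)^{-1}z\in A^n$. Then

$$t(a+cb)=ta+zb$$

is invertible in $A$, so $a+cb\in\mathrm{Lg}_n(A)$.

The two steps give $\mathrm{Bsr}(A)=\mathrm{tsr}(B)$, whether finite or infinite. The case $A=B$ gives $\mathrm{Bsr}(B)=\mathrm{tsr}(B)$. This proves Theorem B, and with it Theorem A. $\square$

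## 3. The other forms of Badea's theorem

Badea also states his theorem for morphisms with locally normal image, and for algebras without unit. Both forms follow from Theorem B.

### Locally normal images

Local normality was introduced by Kissin and Shulman [5]; see also [2, §4.3]. We need only the following part of the definition. If a $*$-subalgebra $A\subseteq B$ is *locally normal*, then each self-adjoint $h\in A$ lies in a commutative unital Banach $*$-subalgebra $D\subseteq B$ with this property: given two disjoint closed sets of characters of $D$, some element of $A\cap D$ takes the value $1$ on the first and $0$ on the second.

The next statement contains [2, Theorem 4.9], where $R$ is assumed to be a Fréchet $Q$-algebra and $f$ a $*$-morphism.

**Corollary.** *Let $f:R\to B$ be a unital homomorphism from a ring to a $C^*$-algebra, such that $\rho\in R$ is invertible whenever $f(\rho)$ is. If $A=f(R)$ is a dense locally normal $*$-subalgebra of $B$, then $\mathrm{Bsr}(R)=\mathrm{Bsr}(B)$.*

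*Proof.* The hypothesis on $f$ makes $A$ inverse-closed. It also shows that a column $a$ over $R$ is unimodular exactly when $f(a)$ is unimodular over $A$, since $f(s)f(a)=1$ forces $sa$ to be invertible. As $f$ maps onto $A$, condition $(S_n)$ holds for $R$ exactly when it holds for $A$. By Theorem B, it remains to check that $A$ has cutoffs.

Let $h\in A$ be positive, let $\varepsilon>0$, and take $D$ as above. Choose $p\in A\cap D$ such that, for every character $\chi$ of $D$,

$$\chi(p)=1\ \text{ if }\chi(h)=0,\qquad \chi(p)=0\ \text{ if }|\chi(h)|\ge\varepsilon .$$

Put $y=p^*p\in A$. The closure of $D$ in $B$ is a commutative $C^*$-algebra $C(X)$, and its point evaluations restrict to characters of $D$. As a function on $X$, the element $y$ is nonnegative, equals $1$ where $h=0$, and vanishes where $h\ge\varepsilon$. So $y$ is an $\varepsilon$-cutoff for $h$. $\square$

### Algebras without unit

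In this case, as in [2, §5], the Bass stable rank is that of the unitization, and fullness means that $\tilde A$ is inverse-closed in $\tilde B$. Let $A$ be a dense full $*$-subalgebra, closed under functional calculus of self-adjoint elements by smooth functions vanishing at $0$.

For $\lambda\in\mathbb R$, $k=k^*\in A$ and $\varphi$ smooth, put $\psi(t)=\varphi(\lambda+t)-\varphi(\lambda)$. Then

$$\varphi(\lambda+k)=\varphi(\lambda)+\psi(k)\in\tilde A .$$

So $\tilde A$ has cutoffs, and Theorem B gives $\mathrm{Bsr}(\tilde A)=\mathrm{Bsr}(\tilde B)$. This is the assertion about Bass stable rank in [2, Theorem 5.1].

## 4. Remark: avoiding topological stable rank

The inequality $\mathrm{Bsr}(B)\le\mathrm{Bsr}(A)$, which is the one Swan left open, also follows from a single identity, with no density statement about $\mathrm{Lg}_n(B)$.

Let $A$ be as in Theorem B and satisfy $(S_n)$. Let $v=(a,b)\in\mathrm{Lg}_{n+1}(B)$, say $\sigma v=1$. Then $1\le\|\sigma\|^2v^*v$, so $v^*v$ is invertible. Multiplying $v$ on the right by $(v^*v)^{-1/2}$ does not affect which columns $a+cb$ are unimodular. We may therefore assume that

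$$a^*a+b^*b=1 .$$

Put $\varepsilon=1/10$ and choose $x\in A^n$ with $\|x-a\|<\varepsilon$. As in Step 1, choose an $\varepsilon$-cutoff $y\in A$ for $x^*x$, and $c\in A^n$ with $x+cy$ unimodular. Set

$$u=(x^*x-\varepsilon)_++b^*b,\qquad d=xu-a,\qquad V=1_n+da^*\in M_n(B).$$

Since $\|a\|\le1$ and $\|x\|\le2$, we have

$$\|u-1\|\le\varepsilon+\|x^*x-a^*a\|\le4\varepsilon,\qquad \|d\|\le 2\|u-1\|+\varepsilon\le 9\varepsilon .$$

Hence $u$ and $V$ are invertible. Now $yu=yb^*b$, and $xu=a+d(a^*a+b^*b)=Va+db^*b$. Therefore

$$a+\bigl(V^{-1}(d+cy)b^*\bigr)\,b=V^{-1}(x+cy)\,u .$$

The right side is unimodular, so $B$ satisfies $(S_n)$.

## References

1. M. Achigar, *The stable rank of $C^*$-modules*, Ann. Funct. Anal. **6** (2015), no. 2, 26–32.
2. C. Badea, *The stable rank of topological algebras and a problem of R. G. Swan*, J. Funct. Anal. **160** (1998), 42–78. Numbering follows arXiv:math/9806145.
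3. G. Corach and A. R. Larotonda, *Stable range in Banach algebras*, J. Pure Appl. Algebra **32** (1984), 289–300.
4. R. H. Herman and L. N. Vaserstein, *The stable range of $C^*$-algebras*, Invent. Math. **77** (1984), 553–555.
5. E. Kissin and V. S. Shulman, *Dense $Q$-subalgebras of Banach and $C^*$-algebras and unbounded derivations of Banach and $C^*$-algebras*, Proc. Edinburgh Math. Soc. **36** (1993), 261–276.
6. B. Nica, *Homotopical stable ranks for Banach algebras*, arXiv:0911.2945.
7. B. Nica, *Spectral morphisms, K-theory, and stable ranks*, arXiv:1005.2987.
8. M. A. Rieffel, *Dimension and stable rank in the K-theory of $C^*$-algebras*, Proc. London Math. Soc. (3) **46** (1983), 301–333.
9. M. Rørdam, *Advances in the theory of unitary rank and regular approximation*, Ann. of Math. (2) **128** (1988), 153–172.
10. R. G. Swan, *Topological examples of projective modules*, Trans. Amer. Math. Soc. **230** (1977), 201–234.
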